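\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\begin{document}
\title{Hairy black holes and gravitational solitons\\
for BHT massive gravity at generic couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static, circularly symmetric black holes of the three-dimensional massive
gravity of Bergshoeff, Hohm and Townsend (BHT) are studied with no further
ansatz for the metric. The known asymptotically AdS black holes with
gravitational hair are conformally flat and require the tuning
$\lambda=m^{2}$. We prove that an AdS vacuum of radius $l$ supports hairy
black holes with a nondegenerate horizon if and only if $m^{2}l^{2}<1/2$, and
that none of them obeys the Brown-Henneaux conditions. For $-1/2<m^{2}l^{2}<0$
we classify them completely: there is exactly one black hole for each horizon
radius and each real value of a hair parameter. At $\lambda=m^{2}$ there are
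exactly two families. One is that of Oliva, Tempo and Troncoso. The other is
not conformally flat and has a logarithmic fall-off. The same statements hold
for gravitational solitons. For positive cosmological constant the tuning is
necessary: the known solutions at $\lambda=m^{2}$ are the only ones with an
event and a cosmological horizon. The asymptotically locally flat black hole
of the purely quadratic theory is also shown to be unique.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In three-dimensional General Relativity with negative cosmological constant,
the vacuum black holes \cite{BTZ} have constant curvature and obey the
boundary conditions of Brown and Henneaux \cite{BH}. Hairy black holes appear
when a scalar field of negative squared mass is added and the metric is
allowed to decay more slowly \cite{HMTZ1}. If the mass saturates the
Breitenlohner-Freedman bound \cite{BF}, the fall-off also has a logarithmic
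branch \cite{HMTZ2}.

In the theory of Bergshoeff, Hohm and Townsend \cite{BHT}, also called new
massive gravity, hair can be carried by the metric alone. The action is
\begin{equation}
I=\frac{1}{16\pi G}\int d^{3}x\sqrt{-g}\left[R-2\lambda-\frac{1}{m^{2}}
\left(R_{\mu\nu}R^{\mu\nu}-\frac{3}{8}R^{2}\right)\right],
\end{equation}
where $m^{2}$ may have either sign, and the field equations are
\begin{equation}
G_{\mu\nu}+\lambda g_{\mu\nu}-\frac{1}{2m^{2}}K_{\mu\nu}=0\ ,\label{feq}
\end{equation}
with
\[
K_{\mu\nu}=2\nabla^{2}R_{\mu\nu}-\tfrac12\left(\nabla_{\mu}\nabla_{\nu}R
+g_{\mu\nu}\nabla^{2}R\right)-8R_{\mu\rho}R^{\rho}_{\ \nu}
+\tfrac92RR_{\mu\nu}+g_{\mu\nu}\left(3R^{\alpha\beta}R_{\alpha\beta}
-\tfrac{13}{8}R^{2}\right).
\]
We use the combinations
\begin{equation}
\sigma:=-2m^{2}\ ,\qquad\kappa:=m^{2}(m^{2}-\lambda)\ .
\end{equation}
Maximally symmetric vacua exist for $\kappa\geq0$, which we assume, and have
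curvature $\Lambda=-\sigma\pm2\sqrt{\kappa}$. Around an AdS vacuum,
$\Lambda=-1/l^{2}$, the graviton has squared Fierz-Pauli mass
$m^{2}-1/(2l^{2})$ \cite{BHT2}.

The two vacua merge in the special case $\lambda=m^{2}$. There Oliva, Tempo
and Troncoso (OTT) \cite{OTT}, and independently BHT \cite{BHT2}, found the
conformally flat solution
\begin{equation}
ds^{2}=-f\,dt^{2}+\frac{dr^{2}}{f}+r^{2}d\phi^{2}\ ,\qquad
f=-\Lambda r^{2}+br-\mu\ .\label{OTT}
\end{equation}
It describes black holes with a hair parameter $b$, and it yields solitons
after a double Wick rotation. For $\Lambda<0$ it obeys relaxed asymptotic
conditions, in which the deviation of $g_{tt}$ from AdS is of order $r$
\cite{OTT}. Together with its rotating version, it is still the hairy AdS black
hole used in current work on the theory \cite{recent}.

BHT asked whether the theory has static black holes that are not locally
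(A)dS. They solved the problem for metrics with $g_{tt}g_{rr}=-1$ and found
only (\ref{OTT}) \cite{BHT2}. Later results also rely on an ansatz.
Ay\'{o}n-Beato, Hassa\"{\i}ne and Ju\'{a}rez-Aubry \cite{AHJ} showed that the
only static black holes of Kerr-Schild form over AdS or a Lifshitz spacetime
are BTZ, (\ref{OTT}) and the $z=3$ solution of \cite{z3}. Ahmedov and Aliev
\cite{AA} studied metrics of algebraic type D, and the solutions with
nonconstant scalar curvature that they found are conformally flat and need
$\lambda=m^{2}$. Gabadadze, Giribet and Iglesias \cite{GGI} suggested, by
analogy with no-hair theorems, that dS black holes do not exist for
$\lambda\neq m^{2}$. Stationary AdS black holes at generic couplings, due to
Maloney and Wissanji, are mentioned in \cite{OTT,BHT2} as a private
communication; we know of no published account. In four-dimensional
Einstein-Weyl gravity, non-Einstein AdS black holes have been found
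numerically \cite{LPPV}.

The aim of this paper is to answer the question of BHT for all static,
circularly symmetric metrics with nondegenerate horizons. For negative
cosmological constant, hair exists precisely when the squared graviton mass is
negative (Theorem 1). For $-1/2<m^{2}l^{2}<0$ it can be arbitrarily large, and
we determine all the solutions (Theorem 2). As $\lambda\rightarrow m^{2}$, only
half of this family tends to (\ref{OTT}). The other half tends to a new family
of black holes of the special theory (Theorem 3). For positive cosmological
constant the suggestion of \cite{GGI} is correct in this class of metrics
(Theorem 4). The new solutions are not given in closed form. Their global
existence and fall-off follow from a set of exact monotonicity formulas, which
we derive first.

\section{BHT massive gravity for static metrics}

\subsection{Field equations}

Let $S_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$ be the Schouten tensor and
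$C_{\alpha\mu\nu}=\nabla_{\alpha}S_{\mu\nu}-\nabla_{\mu}S_{\alpha\nu}$ the
Cotton tensor. Commuting derivatives gives
$K_{\mu\nu}=2\nabla^{\alpha}C_{\alpha\mu\nu}-2(\operatorname{adj}S)_{\mu\nu}$,
where $\operatorname{adj}$ denotes the adjugate matrix. This structure is
familiar from the work of Gursky and Viaclovsky on the quadratic part of the
action \cite{GV}. Equation (\ref{feq}) becomes
\begin{equation}
\nabla^{\alpha}C_{\alpha\mu\nu}=(\operatorname{adj}U)_{\mu\nu}
-\kappa g_{\mu\nu}\ ,\qquad U_{\mu\nu}:=m^{2}g_{\mu\nu}-S_{\mu\nu}\ .
\label{cov}
\end{equation}

The general static, circularly symmetric metric is
\begin{equation}
ds^{2}=-A(\rho)^{2}dt^{2}+d\rho^{2}+B(\rho)^{2}d\phi^{2}\ .\label{metric}
\end{equation}
Set $h_{1}=A'/A$ and $h_{2}=B'/B$. Let $u_{0},u_{1},u_{2}$ be the eigenvalues
of $U^{\mu}_{\ \nu}$ along $\rho,t,\phi$, and put
\[
\alpha=u_{0}+u_{1}\ ,\qquad\beta=u_{0}+u_{2}\ ,\qquad s=u_{1}+u_{2}\ .
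\]
The three sectional curvatures give
\begin{equation}
A''=(\sigma+\alpha)A\ ,\qquad B''=(\sigma+\beta)B\ ,\qquad
h_{1}h_{2}=\sigma+s\ .\label{curv}
\end{equation}
The Cotton tensor has one independent component,
$\gamma:=C_{\rho\phi}{}^{\phi}=-C_{\rho t}{}^{t}$, namely
\begin{equation}
\gamma=u_{1}'+h_{1}(u_{1}-u_{0})=-u_{2}'-h_{2}(u_{2}-u_{0})\ .\label{cotton}
\end{equation}
The $tt$, $\phi\phi$ and $\rho\rho$ components of (\ref{cov})
are\footnote{The derivation holds for either sign of $\kappa$, so the signs can
be checked on the $z=3$ black hole \cite{z3}. It has $\sigma=1$, $\kappa=-3$,
$A=\cosh^{2}\!\rho\sinh\rho$, $B=\cosh\rho$, $u_{0}=-u_{2}=3$,
$u_{1}=3+2\tanh^{2}\!\rho$ and $\gamma=6\tanh\rho$.}
\begin{equation}
\gamma'+h_{2}\gamma=\kappa-u_{0}u_{2}\ ,\qquad
\gamma'+h_{1}\gamma=u_{0}u_{1}-\kappa\ ,\qquad
(h_{1}-h_{2})\gamma=\kappa-u_{1}u_{2}\ .\label{eom}
\end{equation}
Their trace is algebraic, and has the three equivalent forms
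\begin{equation}
u_{0}s=3\kappa-u_{1}u_{2}\ ,\qquad\alpha s=3\kappa+u_{1}^{2}\ ,\qquad
\beta s=3\kappa+u_{2}^{2}\ .\label{trace}
\end{equation}
In particular, $s$ never vanishes if $\kappa>0$. Where $s\neq0$, the variables
$(h_{1},h_{2},u_{1},u_{2},\gamma)$ obey an analytic first-order system. A
solution therefore continues, uniquely, as long as these variables stay bounded
and $s$ stays away from zero.

\subsection{Monotonicity formulas}

Define
\[
V=AB\ ,\qquad H=h_{1}+h_{2}=V'/V\ ,\qquad D=h_{1}-h_{2}\ ,\qquad
\delta=u_{1}-u_{2}=R^{\phi}_{\ \phi}-R^{t}_{\ t}\ .
\]
The algebraic relations above read
\begin{equation}
H^{2}=D^{2}+4s+4\sigma\ ,\qquad s^{2}=4\kappa+\delta^{2}-4D\gamma\ ,\qquad
u_{0}s=2\kappa+D\gamma\ .\label{alg}
\end{equation}
Sums and differences of (\ref{curv})--(\ref{eom}) give
\begin{equation}
\begin{gathered}
D'=\delta-HD\ ,\qquad H'=2u_{0}-s-D^{2}\ ,\qquad
s'=-Hs+h_{1}\beta+h_{2}\alpha\ ,\\
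\delta'=2\gamma-\tfrac12H\delta+D\left(u_{0}-\tfrac12s\right),\qquad
2\gamma'=u_{0}\delta-H\gamma\ .
\end{gathered}\label{sys}
\end{equation}
By (\ref{alg}) we have $(2u_{0}-s)s=6D\gamma-\delta^{2}$. Where $s\neq0$, the
last two equations can then be written as a homogeneous linear system for
$(\delta,\gamma)$:
\begin{equation}
\delta'=\left(2+\frac{3D^{2}}{s}\right)\gamma
-\left(\frac{H}{2}+\frac{D\delta}{2s}\right)\delta\ ,\qquad
\gamma'=\frac{\kappa}{s}\,\delta
-\left(\frac{H}{2}-\frac{D\delta}{2s}\right)\gamma\ .\label{lin}
\end{equation}
We also introduce
\[
E=2\delta-HD\ ,\quad F_{1}=h_{2}u_{1}-\gamma\ ,\quad
F_{2}=h_{1}u_{2}+\gamma\ ,\quad F=F_{1}+F_{2}=\tfrac12(Hs-D\delta)\ .
\]
Differentiating and using (\ref{curv})--(\ref{lin}), one finds
\begin{align}
(VD)'&=V\delta\ ,\qquad(VE)'=V(4\gamma+D^{3})\ ,\label{mDE}\\
(VF_{1})'&=V(4\kappa+\sigma\alpha)\ ,\qquad
(VF_{2})'=V(4\kappa+\sigma\beta)\ ,\label{mF}\\
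\left[V^{2}(s^{2}-3\kappa)\right]'
&=2V^{2}\left(h_{1}u_{2}^{2}+h_{2}u_{1}^{2}\right),\label{ms}\\
(V\delta\gamma)'&=V\left[2\gamma^{2}
+\frac{\kappa\delta^{2}+3D^{2}\gamma^{2}}{s}\right].\label{mGV}
\end{align}
The last formula is a one-dimensional version of the integral identity behind
the rigidity theorems of \cite{GV,CMM}.

Since $\alpha-\beta=\delta$, the quantity $q:=F_{1}-F_{2}-\sigma D$ satisfies
$Vq=\text{const}$. This is the Noether charge of the rescaling of $t$ and
$\phi$ that preserves $V$ (compare \cite{Clement,BT}). By (\ref{alg}), the
definition of $q$ is equivalent to either of
\begin{equation}
H\delta=4\gamma+2q+D(s+2\sigma)\ ,\qquad
8\gamma+4q=HE+D^{3}+2Ds\ .\label{q}
\end{equation}

The equations are symmetric under the exchange of the labels $1$ and $2$. This
exchange reverses the signs of $D,\delta,\gamma,E,q$ and preserves
$V,H,s,u_{0},F$.

\subsection{Regular horizons}\label{horizon}

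We say that $\rho=0$ is a \emph{regular horizon} if $A$ and $B$ extend to
smooth odd and even functions respectively, with $A'(0)>0$ and $B(0)=r_{+}>0$.
Solutions that differ by a rescaling of $t$ are identified. From (\ref{curv})
and (\ref{trace}),
\begin{equation}
u_{0}(0)=u_{1}(0)=:a\ ,\qquad u_{2}(0)=:v\ ,\qquad a^{2}+2av=3\kappa\ .
\label{conic}
\end{equation}
The curvature component $v$ will serve as the hair parameter. If $a\neq0$, the
horizon values are
\begin{equation}
s=\frac{a^{2}+3\kappa}{2a}\ ,\qquad\delta=\frac{3(a^{2}-\kappa)}{2a}\ ,\qquad
D\gamma=\frac{a^{2}-\kappa}{2}\ .\label{data}
\end{equation}

\emph{Each $r_{+}>0$ and each solution $(a,v)$ of (\ref{conic}) with
$a+v\neq0$ determine a unique solution near a regular horizon. It is analytic,
and it depends continuously on the data and on the couplings.}

To prove this, put $z=h_{1}^{-2}$ and let a dot denote $d/d\ln A$. Eliminate
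$h_{2}$, $\gamma$ and $u_{0}$ with the algebraic equations in (\ref{curv}),
(\ref{eom}) and (\ref{trace}). Then
\begin{equation}
\dot z=2z\left[1-z(\sigma+\alpha)\right],\quad
\dot u_{1}=u_{0}-u_{1}+zW\ ,\quad
\dot u_{2}=-z\left[W+(\sigma+s)(u_{2}-u_{0})\right],\label{fuchs}
\end{equation}
where $W=(\kappa-u_{1}u_{2})/[1-z(\sigma+s)]$. This vector field is analytic
near its zero $(0,a,v)$, where its eigenvalues are $2$, $-2$ and $0$. A
solution with a regular horizon approaches this zero at the rate $A^{2}$, so it
lies on the unstable manifold. That manifold is a unique analytic curve
$u_{i}=u_{i}(z)$, which depends continuously on the parameters.

Conversely, on this curve $w=1/h_{1}$ obeys $w'=1-w^{2}(\sigma+\alpha)$ with
$w(0)=0$, so $w$ is odd and analytic in $\rho$. Setting $h_{2}=w(\sigma+s)$
gives an odd $A$ and an even $B$. The equation for $B''$ follows from the one
for $s'$. Thus (\ref{curv}), (\ref{cotton}), the trace equation and the
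$\rho\rho$ equation hold. The remaining field equation follows from the
Bianchi identity, because $D\neq0$ near the horizon.

\subsection{The special case $\kappa=0$}\label{degenerate}

For $\kappa=0$ the conic (\ref{conic}) splits into the lines $a=0$ and
$a=-2v$, and $s$ may vanish. We need three facts about smooth solutions in
this case.

\medskip\noindent(i) \emph{If $\alpha\equiv0$, the metric is (\ref{OTT}) or a
product with a circle of constant radius.} Indeed, (\ref{trace}) gives
$u_{0}=u_{1}=0$. Then (\ref{cotton}) gives $\gamma=0$ and $u_{2}=b/(2B)$ with
$b$ constant. By (\ref{curv}), $B'/A$ is constant and $B''=\sigma B+b/2$. If
$B$ is not constant, this is (\ref{OTT}) with $r=B$ and $f=B'^{2}$. These
solutions realize all the horizon data with $a=0$, through $b=2vr_{+}$.

\medskip\noindent(ii) \emph{At a zero of $s$ one has $u_{1}=u_{2}=0$. If
$H\neq0$ there, then also $\alpha=\gamma=0$.} The first claim follows from
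(\ref{trace}), and it gives $s'=H\alpha$ at the zero $\rho_{*}$. The function
$\alpha s=u_{1}^{2}$ has a minimum there, so $H\alpha^{2}=0$. Hence
$u_{1}^{2}=o((\rho-\rho_{*})^{2})$, and $\gamma=u_{1}'=0$ at $\rho_{*}$.

\medskip\noindent(iii) \emph{Wherever $H>0$, $D>0$ and $\alpha\neq0$,}
\begin{equation}
(\ln|\alpha|)'\leq\frac{2|u_{2}|}{D}+h_{2}-\frac{4h_{1}h_{2}}{H}\ .
\label{gron}
\end{equation}
Here $s\neq0$ by (ii). With $y=u_{2}/s$ one has
$u_{1}'/u_{1}=-u_{2}/D-h_{1}(1+y)$ and $s'/s=-H+h_{1}y^{2}+h_{2}(1-y)^{2}$.
Since $\alpha=u_{1}^{2}/s$,
\[
(\ln|\alpha|)'=h_{2}-\frac{2u_{2}}{D}-h_{1}(1+y)^{2}-h_{2}(1-y)^{2}\ ,
\]
and maximizing over $y$ gives (\ref{gron}).

\medskip
It follows that, for $\sigma\geq0$, every solution with $a=0$ is one of those
in (i). If $v\neq0$ this is the uniqueness proved in Sec.~\ref{horizon}, since
$s=b/(2B)$ never vanishes. If $v=0$, the right side of (\ref{gron}) is bounded
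at the horizon, so Gronwall's inequality gives $\alpha=0$ as long as $H,D>0$.
The solution is then BTZ or flat, and $H,D>0$ persists for all $\rho$.

\section{Negative cosmological constant}

A solution with a regular horizon is called an \emph{asymptotically AdS black
hole} of radius $l$ if it exists for all $\rho>0$, with
$h_{1},h_{2}\rightarrow1/l$ and
$R^{\mu}_{\ \nu}\rightarrow-2l^{-2}\delta^{\mu}_{\nu}$ as
$\rho\rightarrow\infty$. No rate of decay is assumed. The black hole is
\emph{hairy} if its curvature is not constant. We write $r=B$. At infinity all
the $u_{i}$ tend to
\[
k:=m^{2}+\frac{1}{2l^{2}}\ ,\qquad k^{2}=\kappa\ .
\]
The BTZ black hole has $a=v=k$.

\subsection{Black holes and their asymptotic behavior}

\noindent\textbf{Theorem 1.} \emph{An AdS vacuum of radius $l$ admits hairy
black holes of the form (\ref{metric}) if and only if $m^{2}l^{2}<1/2$. For
$-1/2<m^{2}l^{2}<1/2$, each of them satisfies}
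\begin{equation}
\left|R^{t}_{\ t}-R^{\phi}_{\ \phi}\right|=r^{-\Delta+o(1)}\ ,\qquad
\Delta=1-\sqrt{m^{2}l^{2}+\tfrac12}\ .\label{falloff}
\end{equation}
\emph{For no value of the couplings does such a hairy black hole obey the
Brown-Henneaux conditions.}

\medskip
As usual, asymptotic expansions are taken to be differentiable, so that the
Brown-Henneaux conditions imply $\delta,\gamma=O(r^{-2})$. Set $l=1$. The
condition $m^{2}l^{2}<1/2$ is then $k<1$. The case $k=0$ is covered by
Theorem~3, so let $k\neq0$. Then $s$, and hence $a$, has the sign of $k$. A
hairy black hole has $a\neq k$, and therefore $\delta(0)\neq0$.

\emph{Existence for $k<1$.} Near the vacuum, (\ref{alg}) expresses $s$, $H$ and
$u_{0}$ as analytic functions of $(D,\delta,\gamma)$. These three variables
obey an autonomous system whose linearization at the origin is
\[
D'=\delta-2D\ ,\qquad\delta'=2\gamma-\delta\ ,\qquad
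\gamma'=\tfrac12k\delta-\gamma\ .
\]
The eigenvalues are $-2$ and $-1\pm\sqrt{k}$, so the origin is a sink for
$k<1$. The BTZ solution, $(D,\delta,\gamma)=(2/\sinh2\rho,0,0)$, converges to
it. By continuous dependence on the horizon data, so does every solution with
$a$ close to $k$.

\emph{Fall-off for $k<0$.} By (\ref{lin}), $N=\frac14|k|\delta^{2}+\gamma^{2}$
never vanishes and $N'/N\rightarrow-2$. Hence
$|\delta|+|\gamma|=r^{-1+o(1)}$, which is slower than $r^{-2}$.

\emph{Fall-off for $k>0$.} Now $s>0$, and (\ref{mGV}) gives $\delta\gamma>0$
for all $\rho>0$. The positive ratio $\xi=\delta/\gamma$ obeys
\[
\xi'=2+\frac{3D^{2}}{s}-\frac{D\delta}{s}\,\xi-\frac{\kappa}{s}\,\xi^{2}\ .
\]
The coefficients converge to those of $2-k\xi^{2}/2$, so
$\xi\rightarrow2/\sqrt{k}$. Then (\ref{lin}) gives
$\delta'/\delta\rightarrow\sqrt{k}-1$. For $k<1$ this is (\ref{falloff}). For
$k>1$ it contradicts $\delta\rightarrow0$.

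\emph{The critical case $k=1$.} Here $\kappa=1$ and $\sigma=-1$. The equation
$(D/\delta)'=1-(H+\delta'/\delta)D/\delta$ gives $D/\delta\rightarrow1/2$.
Thus $\delta\sim2D$ and $\gamma\sim D$, and (\ref{alg}) yields $s=2+o(D^{2})$
and $H=2+\frac14D^{2}+o(D^{2})$. Applying the inequality between arithmetic
and geometric means to (\ref{mGV}), we get
\[
(\ln\delta\gamma)'\geq-H+2\sqrt{\frac{1}{s}\left(2+\frac{3D^{2}}{s}\right)}
=\tfrac12D^{2}+o(D^{2})\ .
\]
So $\delta\gamma$ is positive and eventually increasing, although it must tend
to zero. This excludes $k=1$ and completes the proof.

\subsection{Black holes with arbitrarily large hair}\label{large}

The existence argument above only reaches a neighborhood of BTZ. For $m^{2}<0$
and $\lambda>m^{2}$, consider the vacuum with $l^{-2}=\sigma+2\sqrt{\kappa}$.
These vacua are exactly the ones with $-1/2<m^{2}l^{2}<0$, and for them the
problem can be solved globally.

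\medskip\noindent\textbf{Theorem 2.} \emph{Let $-1/2<m^{2}l^{2}<0$. For every
$r_{+}>0$ and every $v\in\mathbb{R}$ there is exactly one asymptotically AdS
black hole (\ref{metric}) of radius $l$. It is BTZ if $v=\sqrt{\kappa}$. For all
other $v$, its Cotton tensor vanishes nowhere outside the horizon.}

\medskip
Such a black hole must have $a>0$, so that $a=\sqrt{v^{2}+3\kappa}-v$, and
uniqueness follows from Sec.~\ref{horizon}. It remains to show that all these
horizon data lead to AdS at infinity. For later use we allow $\kappa=0$, and
assume only
\begin{equation}
\sigma>0\ ,\qquad\kappa\geq0\ ,\qquad a>0\ ,\qquad a^{2}\neq\kappa\ .
\label{hyp}
\end{equation}
We show that the Cotton component $\gamma$ controls all the other variables,
and then that $|\gamma|$ eventually decreases to zero.

\emph{Step 1: signs.} Consider the maximal solution with $s>0$. By
(\ref{trace}), $\alpha,\beta\geq0$. So $A$ and $B$ are convex and increasing,
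and
\[
h_{1},h_{2}>0\ ,\qquad|D|<H\ ,\qquad H\geq2\sqrt{\sigma}\ .
\]
In particular, $V$ grows at least exponentially. By (\ref{ms}),
$s^{2}\geq3\kappa$ and $Vs$ is nondecreasing. By (\ref{mF}), $VF$ is
nondecreasing. By (\ref{data}) and (\ref{mGV}), $\delta\gamma>0$ for $\rho>0$.

Fix $\rho_{1}>0$ in the interval of existence and work on $\rho\geq\rho_{1}$.
After exchanging the labels $1$ and $2$ if necessary, we may assume
$\delta,\gamma>0$. Below, $c$ and $C$ denote positive constants that depend on
the solution but not on $\rho$.

\emph{Step 2: the solution exists for all $\rho$.} By (\ref{mDE}),
$D\geq-C/V$. Therefore $(VE)'\geq-C/V^{2}$, which gives $E\geq-C$. Also
$|q|\leq C/V$. We claim that
\begin{equation}
\delta\leq C(1+\gamma)\ .\label{dbound}
\end{equation}
Where $D\leq0$, this follows from the first equation in (\ref{q}). Where $D>0$,
the second equation gives $Ds\leq4\gamma+CH$, and the first one again implies
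the claim.

Next, $\kappa/s\leq\sqrt{\kappa/3}$ and $-F/s=-VF/(Vs)\leq C$. Hence
\[
\gamma'=\frac{\kappa\delta-F\gamma}{s}\leq C(1+\gamma)\ .
\]
So $\gamma$ and $\delta$ are bounded on bounded intervals. The same holds for
$D$, by $D'=\delta-HD$, and then for $s$ and $H$, by (\ref{alg}). Finally,
$s\geq c/V$ stays away from zero. The solution therefore extends to
$\rho=\infty$.

\emph{Step 3: signs at large $\rho$.} Suppose $D\leq0$ for all
$\rho\geq\rho_{1}$. Then (\ref{lin}) gives $\delta'\geq-H\delta/2$, so
$(VD)'=V\delta\geq c\sqrt{V}$, a contradiction. Since $VD$ increases, $D>0$ for
large $\rho$. There $u_{0}>0$ by (\ref{alg}), and (\ref{sys}) gives
$\gamma'\geq-H\gamma/2$. Thus $\gamma\geq c/\sqrt{V}$ and
$(VE)'\geq c\sqrt{V}$. Also $(VF)'\geq\sigma Vs\geq c$. Consequently, for large
$\rho$,
\begin{equation}
D,\ E,\ u_{0}>0\ ,\qquad0<F/s<H/2\ ,\qquad|q|\leq\gamma\ .\label{late}
\end{equation}

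\emph{Step 4: $\gamma$ eventually decreases.} Let
$Z:=F\gamma-\kappa\delta=-s\gamma'$. Equation (\ref{mF}) gives
$F'+HF=8\kappa+\sigma(s+2u_{0})$, while (\ref{sys}) and (\ref{q}) give
$\delta'+H\delta=4\gamma+q+(\sigma+u_{0})D$. Hence
\[
Z'+\left(H+\frac{F}{s}\right)Z
=\kappa(4\gamma-q)+\sigma(s+2u_{0})\gamma-\kappa\sigma D-\kappa u_{0}D\ .
\]
In the term $\kappa\sigma D$ substitute $2\kappa=su_{0}-D\gamma$. Then
eliminate $u_{0}D$ by means of $Hu_{0}D=2H\gamma-4Z/s-u_{0}E$, which is the
last equation of (\ref{sys}). The result is
\begin{equation}
Z'+\omega Z=\kappa(2\gamma-q)+\sigma\left(2u_{0}+\frac{D^{2}}{2}\right)\gamma
+\left(\kappa+\frac{\sigma s}{2}\right)\frac{u_{0}E}{H}\ ,
\end{equation}
where
\[
\omega=H+\frac{F}{s}-\frac{1}{H}\left(\frac{4\kappa}{s}+2\sigma\right).
\]
Since $s^{2}\geq3\kappa$ and $H^{2}\geq4s+4\sigma$, the last bracket is at most
$H^{2}/2$. In the region (\ref{late}) we therefore have
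\begin{equation}
0<\omega\leq\tfrac32H\ ,\qquad
Z'+\omega Z\geq\kappa\gamma+\tfrac12\sigma D^{2}\gamma>0\ .\label{Zineq}
\end{equation}
Thus $Z$ stays positive once it is positive. If $\kappa=0$, then
$Z=F\gamma>0$ already. If $\kappa>0$ and $Z\leq0$ for all large $\rho$, then
$\gamma$ is nondecreasing and $Z'\geq\kappa\gamma\geq c$, which is impossible.
So $\gamma'<0$ for large $\rho$.

\emph{Step 5: the limit.} Now $\gamma$ is bounded. As in Step 2, so are
$\delta$, $D$, $s$ and $H$. Suppose that $\gamma$ has a positive limit. For
large $\rho$, (\ref{q}) gives $\delta\geq c$, the equation $D'=\delta-HD$ then
gives $D\geq c$, and (\ref{Zineq}) gives $Z\geq c$. This means
$\gamma'\leq-c$, a contradiction.

Hence $\gamma\rightarrow0$. All the terms on the right of the second equation
in (\ref{q}) are positive, so $D$, $E$ and $\delta$ tend to zero. By
(\ref{alg}), $s\rightarrow2\sqrt{\kappa}$ and $H\rightarrow2/l$. If $\kappa>0$,
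then also $u_{0}\rightarrow\sqrt{\kappa}$. This proves Theorem 2.

\subsection{A second family of black holes at $\lambda=m^{2}$}

Let $\lambda\rightarrow m^{2}$ in Theorem 2 with $v\neq0$ fixed, so that
$a\rightarrow|v|-v$. For $v>0$ the black holes converge, on bounded intervals
of $\rho$, to (\ref{OTT}) with $b>0$. For $v<0$ they converge to a different
solution. We now set $l=1$, so that $\sigma=1$ and $\kappa=0$.

\medskip\noindent\textbf{Theorem 3.} \emph{For $\lambda=m^{2}=-1/2$, the
solutions (\ref{metric}) with a regular horizon form exactly two families.}
\begin{itemize}
\item \emph{For $a=0$ they are $A=\sinh\rho$, $B=r_{+}[(1+v)\cosh\rho-v]$.
These are asymptotically AdS precisely for $v>-1$, and are then the OTT black
holes.}
\item \emph{For $a=-2v\neq0$ the Cotton tensor vanishes nowhere outside the
horizon. These solutions are asymptotically AdS for all $v<0$ and for all
sufficiently small $v>0$. Every asymptotically AdS member satisfies, with $t$
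suitably normalized and a constant $j>0$,}
\begin{equation}
-g_{tt}=r^{2}-j\,r\ln r+O(r)\ ,\qquad
R+6\sim2j\operatorname{sgn}(v)\,\frac{\ln r}{r}\ .\label{log}
\end{equation}
\end{itemize}

\medskip
The relaxed conditions of \cite{OTT} without logarithms imply $R+6=O(1/r)$. So
the theorem also shows that (\ref{OTT}) is the \emph{unique} black hole
(\ref{metric}) that obeys them. Since (\ref{OTT}) has $\delta=-b/(2r)$, the
case $k=0$ of Theorem 1 follows as well.

The first family was identified in Sec.~\ref{degenerate}. Let $a\neq0$.

\emph{Neither $s$ nor $\gamma$ vanishes.} Up to a first zero of $s$, the
function $\alpha=u_{1}^{2}/s$ does not change sign, and $\alpha(0)\neq0$.
Since $VF_{1}$ vanishes at the horizon, (\ref{mF}) shows that $F_{1}\neq0$ at
that zero. But there $h_{1}h_{2}=1$, so $H\neq0$, and fact (ii) gives
$F_{1}=0$. Hence $s$ has no zero. By (\ref{data}) and (\ref{lin}), $\gamma>0$
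for all $\rho>0$, and
\begin{equation}
\left[\ln\left(\sqrt{V}\gamma\right)\right]'=\frac{D\delta}{2s}\ .\label{lng}
\end{equation}

\emph{AdS is an attractor.} The variables $(D,\delta,\gamma)$ are now singular
at the vacuum, so we use $X=(D,E,q)$ instead. Eliminating $\gamma$ with
(\ref{q}) gives
\begin{equation}
\begin{gathered}
D'=\tfrac12(E-HD)\ ,\qquad E'=-\tfrac12HE-2q+Ds+\tfrac32D^{3}\ ,\qquad
q'=-Hq\ ,\\
s^{2}=D^{2}+\tfrac14E^{2}+2qD-\tfrac14D^{4}\ .
\end{gathered}\label{X}
\end{equation}
For small $X$ and $H>0$ we have $s=O(|X|)$ and $H=2+O(|X|)$. Thus
$X'=LX+O(|X|^{2})$, where the constant matrix $L$ has eigenvalues $-1,-1,-2$.
In this region $h_{1},h_{2}>0$, so $V|s|$ is nondecreasing by (\ref{ms}), and
$s$ cannot approach zero at finite $\rho$. Therefore a solution that has $H>0$
and $X$ small enough at one point exists for all larger $\rho$, and
$X=O(e^{-3\rho/4})$.

\emph{The logarithm is always present.} Suppose that $X\rightarrow0$ with
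$H>0$, as it does for any asymptotically AdS solution. Then $H-2$ is
integrable, so $Ve^{-2\rho}$ has a positive limit and $q=O(e^{-2\rho})$.
Integrating (\ref{X}) and using (\ref{q}), we find constants $\gamma_{0}$ and
$d$ such that, up to terms $O(e^{-3\rho/2})$,
\begin{equation}
E=4\gamma_{0}e^{-\rho}\ ,\qquad D=(2\gamma_{0}\rho+d)e^{-\rho}\ ,\qquad
\gamma=\gamma_{0}e^{-\rho}\ .
\end{equation}
If $(\gamma_{0},d)\neq(0,0)$, then $q=o(D)$ and $\delta=O(D)$, and (\ref{X})
gives $s^{2}\geq D^{2}/2$ for large $\rho$. So $D\delta/s=O(D)$. If
$\gamma_{0}=d=0$, then $D\delta=O(e^{-3\rho})$ and $|s|\geq c/V$, so
$D\delta/s=O(e^{-\rho})$. In both cases the right side of (\ref{lng}) is
integrable. Hence $\sqrt{V}\gamma$ has a positive limit, that is,
$\gamma_{0}>0$.

It follows that $|s|\sim D\sim2\gamma_{0}\rho e^{-\rho}$ and
$u_{0}=D\gamma/s=O(e^{-\rho})$. So the solution is asymptotically AdS, and
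$r=B_{0}e^{\rho}[1+O(\rho e^{-\rho})]$ with $B_{0}>0$. The relations
$(\ln A/B)'=D$ and $R=-6-4(u_{0}+s)$ now give (\ref{log}), with
$j=4\gamma_{0}B_{0}$.

\emph{The solutions reach the attractor.} For $v<0$ the conditions (\ref{hyp})
hold, and $X\rightarrow0$ was proved in Sec.~\ref{large}.

For small $v>0$, fix $\rho_{1}$ so large that the BTZ value of $X(\rho_{1})$
lies in the interior of the attracting region. Choose $\varepsilon$ so small
that, as long as $|\alpha|,|\beta|\leq\varepsilon$ and $\rho\leq\rho_{1}$, the
linear equations for $A$ and $B$ in (\ref{curv}) imply $0\leq h_{2}\leq2$ and
$D\geq c$. In that range $u_{1}u_{2}=-D\gamma<0$, and $u_{1}$ keeps the sign of
$s$. Hence
\[
|s|,\ |u_{2}|<|u_{1}|<|\alpha|\ ,\qquad|\beta|<|\alpha|\ .
\]
Since $\alpha(0)=-4v$, (\ref{gron}) gives $|\alpha|\leq Cv$, with $C$
independent of $v$. For small $v$ the bound $\varepsilon$ is therefore never
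reached. As $V|s|$ is nondecreasing, the solution extends to $\rho_{1}$. There
$X$ is within $O(v)$ of its BTZ value. This proves Theorem 3.

\subsection{Black hole thermodynamics}

In all the cases above $D$ is integrable at infinity, so $t$ can be normalized
by $A/B\rightarrow1/l$. The temperature is then $T=A'(0)/2\pi$. Wald's formula
\cite{Wald} gives the entropy in closed form:
\begin{equation}
\mathcal{S}=\frac{\pi r_{+}}{2G}\left[1-\frac{1}{m^{2}}
\left(R^{t}_{\ t}+R^{\rho}_{\ \rho}-\frac34R\right)\right]_{\rho=0}
=\frac{\pi r_{+}}{2G}\left(2-\frac{v}{m^{2}}\right).
\end{equation}
For (\ref{OTT}) this is $\pi(r_{+}-r_{-})/2G$, where $r_{\pm}$ are the roots of
$f$, in agreement with \cite{OTT}. For the black holes of Theorems 2 and 3 the
entropy is positive precisely when $v>2m^{2}$.

At the horizon $Vq=-A'(0)r_{+}(\sigma+v)$. The conservation of $Vq$ thus gives
the Smarr-type formula
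\begin{equation}
T\mathcal{S}=\frac{Vq}{4Gm^{2}}\ ,
\end{equation}
whose right side may be evaluated at any radius.

\subsection{Gravitational solitons}

Following \cite{OTT}, we exchange the two Killing directions by a double Wick
rotation. With $A'(0)=1$ and $0\leq\phi<2\pi$, the metric
\begin{equation}
ds^{2}=-B(\rho)^{2}dt^{2}+d\rho^{2}+A(\rho)^{2}d\phi^{2}
\end{equation}
solves the field equations, is smooth at $\rho=0$ and has no horizon.
Conversely, every static, circularly symmetric solution with a smooth center
arises in this way. Here $r_{+}$ is absorbed in $t$, so $v$ is the only
parameter.

Theorems 1--3 therefore carry over. Asymptotically AdS solitons of nonconstant
curvature exist if and only if $m^{2}l^{2}<1/2$. For $-1/2<m^{2}l^{2}<0$ there
is one soliton for each real $v$, with global AdS at $v=\sqrt{\kappa}$. At
$\lambda=m^{2}$ there is a second family besides that of \cite{OTT}, and it is
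not conformally flat.

\section{Positive cosmological constant}

The static region of a dS black hole is an interval $0<\rho<\rho_{c}$ on which
$A,B>0$, with a regular horizon at each end.

\medskip\noindent\textbf{Theorem 4.} \emph{Suppose that the theory has a dS
vacuum. A solution (\ref{metric}) bounded by two regular horizons exists only
if $\lambda=m^{2}$. It is then the OTT black hole or $dS_{2}\times S^{1}$.}

\medskip
Let $\langle\cdot\rangle$ denote the average over the interval with weight $V$.
Both $VF_{1}$ and $Vh_{2}$ vanish at the two ends. Equation (\ref{mF}) and the
relation $(Vh_{2})'=V(2\sigma+\beta+s)$ then give
\begin{equation}
\sigma\langle\alpha\rangle=-4\kappa\ ,\qquad
\langle\beta+s\rangle=-2\sigma\ .\label{av}
\end{equation}
There are three cases.

\begin{itemize}
\item $\kappa>0$ and $s>0$. Integrating (\ref{mGV}) gives $\delta=\gamma=0$, so
the curvature is a constant $\Lambda$. For $A$ to have two zeros we need
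$\Lambda>0$. But then $A\propto\sin(\sqrt{\Lambda}\rho)$, and
$B\propto\cos(\sqrt{\Lambda}\rho)$ vanishes inside the interval.

\item $\kappa>0$ and $s<0$. Here $\alpha,\beta<0$, so (\ref{av}) requires
$\sigma>0$. The trace equation can be written as
$2\alpha(\beta+s)=12\kappa+\alpha^{2}+(\beta-s)^{2}$. Hence
$|\beta+s|\geq6\kappa/|\alpha|+|\alpha|/2$. The right side is convex in
$|\alpha|$, so Jensen's inequality and (\ref{av}) give
\[
2\sigma\geq\frac{3\sigma}{2}+\frac{2\kappa}{\sigma}\ .
\]
Thus $\sigma\geq2\sqrt{\kappa}$, and the theory has no dS vacuum.

\item $\kappa=0$, so that $\sigma<0$. Suppose first that $s>0$ somewhere, and
take a maximal interval on which $s>0$. By fact (ii), $V\delta\gamma$ vanishes
at both of its ends, so (\ref{mGV}) gives $\gamma=0$ on it. Then
$u_{1}u_{2}=u_{0}=0$. By (\ref{cotton}), either $u_{1}=0$ and $s\propto1/B$, or
$u_{2}=0$ and $s\propto1/A$. In neither case does $s$ tend to zero, so the ends
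are the two horizons. This rules out $s\propto1/A$, and so $\alpha\equiv0$.

Suppose instead that $s\leq0$ everywhere. On an interval where $\alpha>0$,
(\ref{trace}) would force $s=u_{1}=u_{2}=0$. Then $h_{1}h_{2}=\sigma<0$, so
$D\neq0$ and $\gamma=0$ by (\ref{eom}). This contradicts (\ref{cotton}), which
gives $\gamma=-h_{1}\alpha$. Hence $\alpha\leq0$, and (\ref{av}) again gives
$\alpha\equiv0$.
\end{itemize}

\noindent Fact (i) now completes the proof.

\section{Vanishing cosmological constant}

For $\Lambda=0$, (\ref{OTT}) solves the purely quadratic theory $K_{\mu\nu}=0$,
which is (\ref{cov}) with $\sigma=\kappa=0$.

\medskip\noindent\textbf{Theorem 5.} \emph{In the purely quadratic theory, a
solution (\ref{metric}) with a regular horizon whose curvature tends to zero as
$\rho\rightarrow\infty$ is flat or is given by (\ref{OTT}).}

\medskip
By Sec.~\ref{degenerate} it is enough to exclude $a=-2v\neq0$. In that case
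(\ref{mF}) shows that $VF=A'(0)r_{+}v$ is a nonzero constant. By fact (ii), $s$
never vanishes, so it keeps the sign of $s(0)=-v$. Then $\gamma'=-F\gamma/s$
shows that $\gamma$ is positive and increasing. If the curvature tended to
zero, the equations $h_{i}'=-h_{i}^{2}+o(1)$ would give $h_{i}\rightarrow0$.
Equation (\ref{cotton}) would then give $u_{1}'=\gamma+o(1)$, which is
incompatible with $u_{1}\rightarrow0$.

\section{Discussion and final remarks}

The condition $\lambda=m^{2}$ plays a different role for the two signs of the
cosmological constant. In dS it is needed for a static, circularly symmetric
black hole to exist at all. In AdS, hair is present whenever the squared
graviton mass is negative, and the special case is the point at which this mass
reaches the Breitenlohner-Freedman value $-1/l^{2}$. At that point the
hyperbola (\ref{conic}) of horizon data degenerates into two lines. The OTT
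solution lies on one of them. The other carries the gravitational counterpart
of the logarithmic branch of \cite{HMTZ2}.

The new black holes do not satisfy $g_{tt}g_{rr}=-1$, so they lie outside the
ans\"{a}tze of \cite{BHT2,AHJ}. As in \cite{OTT}, a boost in the $t$-$\phi$
plane turns them into rotating solutions. According to \cite{OTT}, the
solutions announced by Maloney obey the Brown-Henneaux conditions. Theorem 1
shows that such solutions cannot be static and circularly symmetric with a
nondegenerate horizon.

Some questions remain open. For $m^{2}l^{2}<-1/2$, for $0<m^{2}l^{2}<1/2$, and
on the side $v>0$ of the second family of Theorem 3, we have proved existence
only near BTZ and have not determined the full range of the hair parameter. We
have not treated extremal horizons or stability. Finally, the fall-offs
(\ref{falloff}) and (\ref{log}) are slower than that of (\ref{OTT}), and the
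surface integrals that define the mass for these boundary conditions remain to
be constructed.

\begin{thebibliography}{99}
\bibitem{BTZ} M. Ba\~{n}ados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett.
\textbf{69}, 1849 (1992).

\bibitem{BH} J. D. Brown and M. Henneaux, Commun. Math. Phys. \textbf{104}, 207
(1986).

\bibitem{HMTZ1} M. Henneaux, C. Mart\'{\i}nez, R. Troncoso and J. Zanelli,
Phys. Rev. D \textbf{65}, 104007 (2002).

\bibitem{BF} P. Breitenlohner and D. Z. Freedman, Annals Phys. \textbf{144},
249 (1982).

\bibitem{HMTZ2} M. Henneaux, C. Mart\'{\i}nez, R. Troncoso and J. Zanelli,
Phys. Rev. D \textbf{70}, 044034 (2004).

\bibitem{BHT} E. A. Bergshoeff, O. Hohm and P. K. Townsend, Phys. Rev. Lett.
\textbf{102}, 201301 (2009).

\bibitem{BHT2} E. A. Bergshoeff, O. Hohm and P. K. Townsend, ``More on massive
3D gravity,'' Phys. Rev. D \textbf{79}, 124042 (2009), arXiv:0905.1259.

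\bibitem{OTT} J. Oliva, D. Tempo and R. Troncoso, ``Three-dimensional black
holes, gravitational solitons, kinks and wormholes for BHT massive gravity,''
JHEP \textbf{07}, 011 (2009), arXiv:0905.1545.

\bibitem{recent} L. Acito, M. Chernicoff, J. Oliva, C. Ramirez de Arellano
Torres and M. Sempe, arXiv:2606.13546; C. Corral, R. Olea and L. Sanhueza,
arXiv:2609.33690.

\bibitem{AHJ} E. Ay\'{o}n-Beato, M. Hassa\"{\i}ne and M. M. Ju\'{a}rez-Aubry,
``Towards the uniqueness of Lifshitz black holes and solitons in New Massive
Gravity,'' arXiv:1406.1588.

\bibitem{z3} E. Ay\'{o}n-Beato, A. Garbarz, G. Giribet and M. Hassa\"{\i}ne,
Phys. Rev. D \textbf{80}, 104029 (2009).

\bibitem{AA} H. Ahmedov and A. N. Aliev, ``Type D solutions of 3D New Massive
Gravity,'' arXiv:1103.1086.

\bibitem{GGI} G. Gabadadze, G. Giribet and A. Iglesias, ``New Massive Gravity
on de Sitter space and black holes at the special point,'' arXiv:1212.6279.

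\bibitem{LPPV} H. L\"{u}, Y. Pang, C. N. Pope and J. F. V\'{a}zquez-Poritz,
Phys. Rev. D \textbf{86}, 044011 (2012).

\bibitem{GV} M. J. Gursky and J. A. Viaclovsky, ``A new variational
characterization of three-dimensional space forms,'' Invent. Math.
\textbf{145}, 251 (2001).

\bibitem{CMM} G. Catino, P. Mastrolia and D. D. Monticelli, ``A variational
characterization of flat spaces in dimension three,'' arXiv:1406.0990.

\bibitem{Clement} G. Cl\'{e}ment, Class. Quant. Grav. \textbf{26}, 105015
(2009).

\bibitem{BT} M. Ba\~{n}ados and S. Theisen, Phys. Rev. D \textbf{72}, 064019
(2005).

\bibitem{Wald} R. M. Wald, Phys. Rev. D \textbf{48}, R3427 (1993).
\end{thebibliography}
\end{document}
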